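\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=1in]{geometry}
\allowdisplaybreaks
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bE}{\bar{\mathbb{E}}}
\newcommand{\bP}{\bar{\mathbb{P}}}
\newcommand{\kk}{\mathsf{k}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cR}{\mathcal{R}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Optimal propagation of chaos without cut-off]{Optimal propagation of chaos without cut-off for the two-dimensional signal-dependent Keller-Segel system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
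We derive the signal-dependent Keller-Segel system $\partial_tu=\Delta((1+e^{-v})u)$, $-\Delta v+v=\chi u$ on the plane from $N$ particles whose diffusion coefficients depend on the unregularized Yukawa interaction. For every $\chi>0$ and every initial density in $L^q$, $q>2$, with finite second moment, the law of $k$ particles is within $Ck/N$ of the product law in $L^1$, uniformly in time. A matching lower bound holds for all these data. The trajectories converge in mean square at the rate $1/N$. Earlier derivations required a cut-off and a small $\chi$, and gave $L^1$ convergence only for short times and regular data. The main step is an $L^p$ comparison of the $N$-particle density with a corrected product density which absorbs the singularity of the interaction.
\end{abstract}

\maketitle

\section{Introduction}

Some bacteria do not follow the gradient of the signal they secrete, but slow down where its concentration is high. This mechanism was used in \cite{Fu} to explain the formation of stripes. It leads to the equation $\partial_tu=\Delta(\gamma(v)u)$ for the cell density $u$, where the motility $\gamma$ decreases with the signal concentration $v$. On bounded domains, global solutions have been obtained by duality estimates \cite{TW} and by comparison arguments \cite{FJ}. On the whole plane, Bol, Chen and Li \cite{BCL} studied
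\begin{equation}\label{KS}
\partial_tu=\Delta(e^{-v}u+u),\qquad -\Delta v+v=\chi u,\qquad u(0)=u_0,\qquad x\in\R^2,\ t>0 .
\end{equation}
Here $v=\Phi*u$, where $\Phi=\chi\tilde\Phi$ and $\tilde\Phi$ is the Yukawa potential, $(1-\Delta)\tilde\Phi=\delta$.

Our aim is to derive \eqref{KS} from the particle system
\begin{equation}\label{PS}
dX_{N,i}=\Big(2+2\exp\Big(-\frac1N\sum_{j\ne i}\Phi(X_{N,i}-X_{N,j})\Big)\Big)^{1/2}dB_i,\qquad X_{N,i}(0)=\zeta_i,\quad 1\le i\le N,
\end{equation}
in which the logarithmic singularity of $\Phi$ is kept. The $B_i$ are independent planar Brownian motions, and the $\zeta_i$ are independent of them and i.i.d.\ with density $u_0$. The limiting process is
\begin{equation}\label{MV}
d\hat X_i=\big(2+2e^{-v(t,\hat X_i)}\big)^{1/2}dB_i,\qquad \hat X_i(0)=\zeta_i .
\end{equation}

Previous derivations replace $\Phi$ by $\Phi^\varepsilon=\Phi*j^\varepsilon$, where $j^\varepsilon$ is a standard radial mollifier supported in $B_\varepsilon(0)$, and include the term $j=i$ in the sum. We denote the resulting particles by $X^\varepsilon_{N,i}$. The results of \cite{BCL} require $\chi<4/c_*$, with $c_*$ a Gagliardo-Nirenberg constant, and $\varepsilon\sim(\log N)^{-1/4}$. They bound the mean square distance of the trajectories by $C\varepsilon^2$. For short times, and if $u_0$ is bounded and $\nabla\log u_0\in W^{1,p}$, $p>2$, they also give the $L^1$ rate $(\log N)^{-1/8}$ for the marginals. Wang, Li and Huang \cite{WLH} and Bol and Chen \cite{BC} reached algebraic cut-offs under the same restriction on $\chi$. In \cite{BC}, $\varepsilon=N^{-\beta}$ with $\beta<1/4$, and the $L^1$ rate is $N^{-\theta}$ with $\theta<1/10$. That rate requires a bound for $\nabla\log u^\varepsilon$ which is available for short times.

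For regular pairwise drifts, Lacker \cite{La} showed that the optimal rate for $k$ marginals is $k/N$. It was extended to drifts that are smooth nonlinear functions of the empirical measure in \cite{AL}, and to diffusion coefficients with a small, regular, pairwise interaction on the torus in \cite{GGP}. Stronger divergences are treated in \cite{HR} and, at stationarity, in \cite{Zh}. These results do not apply to \eqref{PS}, where the interaction is singular, enters the diffusion coefficient nonlinearly, and is not small.

Throughout the paper $\chi>0$ is arbitrary, and we assume only that
\begin{equation}\label{A}
u_0\ge0,\qquad\int u_0=1,\qquad\int|x|^2u_0<\infty,\qquad u_0\in L^q(\R^2)\ \text{ for some }q\in(2,\infty).
\end{equation}
This is weaker than the hypotheses of \cite{BCL,BC,WLH}. To cover the systems with and without cut-off at once, we consider, for $\varepsilon\in[0,1]$, $\lambda\in(0,1]$ and $\Phi^0=\Phi$,
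\begin{equation}\label{KSe}
\partial_tu=\Delta\big(a(\Phi^\varepsilon*u)u\big),\qquad a(s)=1+\lambda e^{-s},\qquad u(0)=u_0 .
\end{equation}
Our first result removes the smallness condition from the existence theory and gives the decay needed later.

\begin{theorem}\label{thm:pde}
Assume \eqref{A}. Problem \eqref{KSe} has a unique non-negative solution $u^{\varepsilon,\lambda}$ in $C([0,\infty);H^{-1})\cap L^\infty_{\rm loc}([0,\infty);L^1\cap L^q)$. It is smooth and positive for $t>0$. With $u=u^{0,1}$ the solution of \eqref{KS},
\begin{equation}\label{err}
\|u^{\varepsilon,\lambda}(t)\|_{L^\infty}\le C\min(t^{-1/q},t^{-1}),\qquad \sup_{t\ge0}\|u^{\varepsilon,\lambda}(t)-u(t)\|_{L^1}\le C(\varepsilon^2+1-\lambda).
\end{equation}
\end{theorem}

Here and below, $C$ and $c$ are positive constants depending only on $u_0,q,\chi$ and the mollifier, unless stated otherwise. The main results concern the mean-field limit.

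\begin{theorem}[Convergence of trajectories]\label{thm:weak}
Assume \eqref{A}. Systems \eqref{PS} and \eqref{MV} have unique global strong solutions, and for all $N\ge2$ and $T>0$,
\[
\max_{1\le i\le N}\E\Big(\sup_{t\le T}|X_{N,i}-\hat X_i|^2(t)\Big)\le \frac{CT}{N}.
\]
\end{theorem}

\begin{theorem}[Propagation of chaos in the strong sense]\label{thm:strong}
Assume \eqref{A}, and let $u_{N,k}(t)$ be the density of $(X_{N,1},\dots,X_{N,k})(t)$. For all $1\le k\le N$,
\[
\sup_{t\ge0}\|u_{N,k}(t)-u(t)^{\otimes k}\|_{L^1(\R^{2k})}\le C\,\frac kN .
\]
\end{theorem}

\begin{theorem}[Optimality]\label{thm:opt}
Assume \eqref{A} and let $0<t_1<t_2$. There are $c_0>0$ and $N_0$ such that, for $N\ge N_0$ and $2\le k\le N$,
\[
\sup_{t_1\le t\le t_2}\|u_{N,k}(t)-u(t)^{\otimes k}\|_{L^1(\R^{2k})}\ge c_0\,\frac kN .
\]
\end{theorem}

For the system of \cite{BCL,BC,WLH}, no relation between $\varepsilon$ and $N$ is needed.

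\begin{corollary}\label{cor}
Assume \eqref{A}, let $\varepsilon\in(0,1]$, and put $\delta_N=\varepsilon^2+(1+|\log\varepsilon|)/N$. The marginals $u^\varepsilon_{N,k}$ and the trajectories of $(X^\varepsilon_{N,i})$ satisfy
\[
\sup_{t\ge0}\|u^\varepsilon_{N,k}(t)-u(t)^{\otimes k}\|_{L^1}\le Ck\delta_N,\qquad
\E\Big(\sup_{t\le T}|X^\varepsilon_{N,i}-\hat X_i|^2\Big)\le C(1+T)\Big(\frac1N+\delta_N^2\Big).
\]
\end{corollary}

The obstacle to the relative entropy method of Jabin and Wang \cite{JW} is that $\nabla\Phi\notin L^2$. The entropy production against $u^{\otimes N}$ therefore grows as the cut-off is removed. We compare instead with $u^{\otimes N}e^{-S}$. Let $a_i$ be the motility of particle $i$. Up to centring, the leading part of $S$ is $\frac12\sum_i\log a_i$. Since two colliding particles have the same motility, the pair singularities cancel in $\nabla_{x_i}(\log a_i-S)$. Weighting the product law, and keeping only the short-range part of the weight, follows an idea of Bresch, Jabin and Wang \cite{BJW} for gradient drifts. System \eqref{PS} has no such gradient structure, and our weight is nonlinear in the interaction.

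We estimate a truncated $L^p$ norm with an exponent that varies in time, as in Gross's hypercontractivity argument \cite{Gr}. This bounds the whole $N$-particle density in $L^p(u^{\otimes N})$ for some $p>1$, up to a small $L^1$ error. A martingale convexity inequality \cite{RX} then bounds the correlations among $k$ particles by $Ck/N$. The first marginal is treated by duality.

\begin{remark}
The linear diffusion in \eqref{KS} is used throughout, so the degenerate motility $e^{-v}$ is not covered. Theorem \ref{thm:strong} is an $L^1$ estimate. We do not claim the bound $Ck^2/N^2$ in relative entropy.
\end{remark}

Section \ref{sec:pde} contains the proof of Theorem \ref{thm:pde}, and Section \ref{sec:mf} the proofs of the mean-field results. Three general inequalities are proved in the Appendix.

\section{Existence and error estimates}\label{sec:pde}

Unless stated otherwise, we fix $\varepsilon$ and $\lambda$ and write $\Phi=\Phi^\varepsilon$, $u=u^{\varepsilon,\lambda}$, $v=\Phi*u$ and $\bar a=a(v)\in[1,2]$. All constants are independent of $\varepsilon$ and $\lambda$. We write $\|\cdot\|_r$ for Lebesgue norms, and $\|\cdot\|_{r,u}$ for the $L^r$ norm with respect to $u(t)$ in each variable. Put
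\[
\alpha(t)=(1+t)^{-1},\qquad A(t)=t^{-1/q}(1+t)^{-1/q'}\le t^{-1/2},\qquad\Phi_M=\min(\Phi,M).
\]
The kernel is even and positive, and the asymptotics of $\tilde\Phi$ give
\begin{gather}
\Big|\Phi(x)-\frac{\chi}{2\pi}\log_+\frac1{|x|\vee\varepsilon}\Big|\le Ce^{-|x|/2},\qquad|\nabla\Phi(x)|\le\frac{Ce^{-|x|/2}}{|x|\vee\varepsilon},\label{K1}\\
\|\Phi(\cdot+z)-\Phi\|_5^5\le C|z|^2,\qquad\|\nabla\Phi_M\|_\infty\le Ce^{CM},\qquad\|\Phi-\Phi_M\|_n\le C_ne^{-cM/n}.\label{K2}
\end{gather}

\subsection{Well-posedness and decay}

\begin{proposition}\label{prop:ex}
Problem \eqref{KSe} has a unique global solution in the class of Theorem \ref{thm:pde}, and
\[
\|u\|_2^2\le C\alpha,\qquad\|u\|_q\le C\alpha^{1/q'},\qquad\int_0^\infty\|\nabla u\|_2^2\,dt\le C,\qquad\int|x|^2u\le C(1+t).
\]
\end{proposition}

\begin{proof}
Let $R=2\|u_0\|_q$, and let $z\in C([0,T];H^{-1})$ satisfy $z\ge0$, $\|z\|_1\le1$ and $\|z\|_q\le R$. Then $b=a(\Phi*z)$ has $|\nabla b|\le CR$. The energy solution of $\partial_tu=\nabla\cdot(b\nabla u+u\nabla b)$ is a probability density with $\|u\|_q\le e^{CR^2t}\|u_0\|_q$. For two such solutions, $U=u_1-u_2$ satisfies
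\[
\frac12\frac d{dt}\|U\|_{H^{-1}}^2=\int(\tilde\Phi*U-U)\big(b_1U+(b_1-b_2)u_2\big)\le C\|U\|_{H^{-1}}^2+CR^2\|z_1-z_2\|_{H^{-1}}^2 ,
\]
because $H^1\subset L^{2q/(q-2)}$. This gives uniqueness, and existence on a time interval depending only on $R$. The second moment grows at a rate of at most $8$.

Let $\mathcal E=\int u\,\tilde\Phi*u$ and $y=\|u\|_2^2$. Testing with $\tilde\Phi*u$, $u$ and $u^{q-1}$, and using $\|\nabla v\|_\infty\le\|\Phi\|_2\|\nabla u\|_2$, we obtain
\begin{gather}
\tfrac12\mathcal E'+y\le2\mathcal E,\qquad y'+\|\nabla u\|_2^2\le\int u^2|\nabla v|^2,\label{en1}\\
\tfrac d{dt}\|u\|_q^q+c\|\nabla u^{q/2}\|_2^2\le C\|\nabla u\|_2^2\|u\|_q^q.\label{en2}
\end{gather}
By Ladyzhenskaya's inequality, $\int u^2|\nabla v|^2\le\frac12\|\nabla u\|_2^2+C\mathcal Ey^2$. Gronwall's inequality thus bounds, successively and on every finite interval, first $\mathcal E$ and $\int y\,dt$, then $y$ and $\int\|\nabla u\|_2^2dt$, and then $\|u\|_q$. So the solution is global.

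The function $\Lambda=\tilde\Phi+\frac1{2\pi}\log|x|$ is Lipschitz, bounded below and of logarithmic growth, and $\Delta\Lambda=\tilde\Phi$. Hence $\frac d{dt}\int u\,\Lambda*u\ge2\mathcal E$, while $\int u\,\Lambda*u\le C\log(2+t)$ by the moment bound. With \eqref{en1} this gives $\int_0^Ty\,dt\le C\log(2+T)$.

We also have $\int u^2|\nabla v|^2\le C_1y\|\nabla u\|_2^2$, and we have just shown that $C_1y\le1/2$ at some time $t\le C$. From that time on, $y'\le-\frac12\|\nabla u\|_2^2\le-cy^2$ by Nash's inequality. This proves the first and third bounds. The second follows from \eqref{en2} and $\|u\|_q^{q^2/(q-1)}\le C\|\nabla u^{q/2}\|_2^2$.
\end{proof}

Let $P_{s,t}$ be the backward propagator of $\partial_s+\bar a\Delta$, so that $u(t)=P^*_{s,t}u(s)$. Put $\nu(t)=\|\nabla u(t)\|_2+\alpha(t)$.

\begin{proposition}\label{prop:reg}
The solution is smooth and positive for $t>0$, and for $n\ge0$,
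\begin{gather}
\|\nabla^nu\|_\infty\le C_nt^{-n/2}A,\qquad\|\nabla^n\bar a\|_\infty\le C_nt^{-n/2},\qquad\|\partial_tv\|_\infty\le CA\alpha,\label{reg}\\
\|\nabla P^*_{s,t}g\|_r\le C(t-s)^{-1/2}\|g\|_r\qquad(t/2\le s<t,\ 1\le r\le\infty).\label{P1}
\end{gather}
If $|\psi|\le1$, $\sigma\ge0$ and $0\le s<t$, then $\varphi_s=P_{s,t}e^{\sigma\Delta}\psi$ satisfies
\begin{equation}\label{P2}
\|\nabla\varphi_s\|_\infty^2+\|\Delta\varphi_s\|_\infty\le C(t-s+\sigma)^{-1}.
\end{equation}
\end{proposition}

\begin{proof}
Rescale $[t/4,t]\times\R^2$ parabolically to $[1/4,1]\times\R^2$. Since $\|\nabla v\|_\infty\le C\|u\|_q\le Ct^{-1/2}$, the rescaled equation is in divergence form with a bounded drift. The De Giorgi-Nash-Moser estimates \cite{LSU} give $\|u(t)\|_\infty\le Ct^{-1/q}\sup_{[t/4,t]}\|u\|_q\le CA$, together with positivity and a Hölder bound for the rescaled $u/A$.

Next, $\partial_tv=\Phi*(\bar au)-\chi j^\varepsilon*(\bar au)$ is $O(A)$, where $j^0=\delta$. Also $\nabla v=\nabla\Phi*u$ with $\nabla\Phi\in L^1$. As $tA\le1$ and $\sqrt tA\le1$, the rescaled $\bar a$ is Lipschitz, and its gradient inherits every Hölder bound of $u/A$. Iterating the Schauder estimates gives the first two bounds in \eqref{reg}. Then $\partial_tv=\Phi*\Delta(\bar au)$ is also $O(A/t)$, which gives the third.

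On $[t/2,t]$ the rescaled coefficients are now smooth with uniform bounds. The Gaussian estimates for derivatives of the fundamental solution \cite{Fr} give \eqref{P1}, and $\|\Delta\varphi_s\|_\infty\le C/(t-s)$ for $s\ge t/2$. The function $\zeta=\bar a\Delta\varphi$ solves $\partial_s\zeta+\bar a\Delta\zeta=(\partial_s\log\bar a)\zeta$, and $\int_0^\infty A\alpha\,dt<\infty$. By the maximum principle, $\|\Delta\varphi_s\|_\infty\le C\|\Delta\varphi_{s'}\|_\infty$ for $s\le s'\le t$. This proves the bound for $\Delta\varphi_s$ in \eqref{P2}, and the gradient bound follows by interpolation.
\end{proof}

We shall use the following consequences without further mention:
\begin{gather*}
\||g|*u\|_\infty\le C\alpha(\|g\|_1+\|g\|_{q'}),\qquad\iint|g(x-y)|u(x)u(y)\le C\alpha\|g\|_1,\\
\|\nabla v\|_\infty\le C\alpha,\qquad\|\nabla u\|_1+\nu\le Ct^{-1/2},\qquad\int_0^\infty\nu^2dt\le C .
\end{gather*}
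Note that $\nabla\Phi\in L^1\cap L^{q'}$ since $q'<2$.

The equation can be written as $\partial_tu+\nabla\cdot(\xi u)=0$ with $\xi=-\nabla(\bar au)/u$. Put
\[
I(t)=\int|\xi|^2u,\qquad\hat\xi(x,y)=\frac{|\xi(x)-\xi(y)|}{|x-y|}.
\]
The next lemma is a weak form of Hamilton's gradient estimate \cite{Ha}. It replaces the $L^\infty$ bound for $\nabla\log u$ used in earlier work.

\begin{lemma}\label{lem:score}
We have $\int_0^\infty\alpha I\,dt\le C$. For all $n<\infty$ and $\eta>0$,
\[
t^{1/2}\big(\|\xi\|_{n,u}+\|\nabla\log u\|_{n,u}\big)+t\|\hat\xi\|_{n,u}\le C_{n,\eta}(1+t^{-\eta}).
\]
\end{lemma}

\begin{proof}
Rescale to $t=1$, and let $\eta'>0$ be small. Constants may depend on $\eta'$. By the Feynman-Kac formula, $u(1,x)=\E Y$, where $0\le Y\le CA$ is the weighted value of $u(1/2,\cdot)$ at the end of a diffusion path. The Bismut-Elworthy-Li formula \cite{EL} gives $\nabla u(1,x)=\E(YZ)$, where all moments of $Z$ are bounded in terms of \eqref{reg}. By Hölder's inequality,
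\[
|\nabla u|\le C\Theta u,\qquad\Theta:=(CA/u)^{\eta'}\ge1 .
\]
Thus $|\nabla\Theta^{-1}|\le C$, and $u$ is comparable to $u(x)$ on the ball of radius $\rho=c/\Theta(x)$ around $x$. Interpolation on this ball, with an integer $l\ge2+1/\eta'$, gives
\[
|\nabla^2u(x)|\le C\rho^{-2}\big(u(x)+\rho^l\|\nabla^lu\|_\infty\big)\le C\Theta^2u(x).
\]
Undoing the scaling, $|\xi|+|\nabla\log u|\le Ct^{-1/2}\Theta$ and $|\nabla\xi|\le Ct^{-1}\Theta^2$. Treating $|x-y|\le\rho\sqrt t$ and $|x-y|>\rho\sqrt t$ separately, we find $\hat\xi\le Ct^{-1}(\Theta(x)^2+\Theta(y)^2)$.

The moment bound and Hölder's inequality give $\int u^{1-\beta}\le C(1+t)^\beta$ for $\beta\le1/4$. So $\|\Theta\|_{2n,u}\le C(A(1+t))^{\eta'}$ if $2n\eta'\le1/4$, and the second claim follows. In particular $I\le C/t$ for $t\ge1$. Finally,
\[
\frac d{dt}\int u\log u\le-\frac12\int\frac{|\nabla u|^2}u+C .
\]
The entropy is bounded above at $t=0$ and, by the moment bound, below at $t=1$. Hence $\int_0^1I\,dt\le C$.
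\end{proof}

\subsection{The error estimate}

\begin{lemma}\label{lem:gr}
Let $0\le\nu\le Ct^{-1/2}$ and $\int_0^\infty\nu^2\le C$. If $z\ge0$ is bounded and $z(T)\le\delta+C\int_0^T\nu(t)(T-t)^{-1/2}z(t)\,dt$ for all $T$, then $\sup z\le C'\delta$.
\end{lemma}

\begin{proof}
Let $Z(T)=\sup_{[0,T]}z$. The integral over $[(1-\eta)T,T]$ is at most $C\sqrt\eta\,Z(T)$. The remaining part is at most $|\log\eta|^{1/2}(\int_0^T\nu^2Z^2)^{1/2}$. For a small fixed $\eta$ we get $Z(T)^2\le C\delta^2+C\int_0^T\nu^2Z^2$, and Gronwall's inequality applies.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm:pde}]
Here $u,v,\bar a,\nu$ refer to $(\varepsilon,\lambda)=(0,1)$, and $u^\sharp,v^\sharp,\nu^\sharp$ to general parameters. The difference $g=u^\sharp-u$ solves $\partial_tg=\Delta(\bar ag)+\Delta(u^\sharp e)$, where
\begin{equation}\label{edef}
e=\lambda e^{-v^\sharp}-e^{-v}=(\lambda-1)e^{-v^\sharp}-\omega\big(\Phi^\varepsilon*g+(\Phi^\varepsilon-\Phi^0)*u\big)
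\end{equation}
with $|\omega|\le1$ and $|\nabla\omega|\le C\alpha$. By Plancherel's theorem, convolution with $\Phi^\varepsilon-\Phi^0$ has norm at most $C\varepsilon^2$ on $L^2$. Therefore
\[
\|\nabla(u^\sharp e)\|_1\le C(\nu+\nu^\sharp)\|g\|_1+C(1-\lambda+\varepsilon^2)t^{-1/2}.
\]
For $|\psi|\le1$ we have $\langle g(T),\psi\rangle=-\int_0^T\langle\nabla(u^\sharp e),\nabla P_{t,T}\psi\rangle dt$. Now \eqref{P2} and Lemma \ref{lem:gr} give \eqref{err}.
\end{proof}

\section{Mean-field limit}\label{sec:mf}

We keep general $\varepsilon,\lambda$ and study
\begin{equation}\label{PSe}
dX_i=\sqrt{2a_i(X)}\,dB_i,\qquad a_i=a(V_i),\qquad V_i(x)=\frac1N\sum_{j\ne i}\Phi(x_i-x_j),\qquad X_i(0)=\zeta_i .
\end{equation}
This is \eqref{PS} for $(\varepsilon,\lambda)=(0,1)$. It is the system for $X^\varepsilon_{N,i}$ when $\varepsilon>0$ and $\lambda=e^{-\Phi^\varepsilon(0)/N}$. All upper bounds are trivial for bounded $N$, so we take $N$ large.

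Let $f(t)$ be the density of $X(t)$ and $f_k$ its marginals. Let $\bar f=u^{\otimes N}$, and let $\bP$, $\bE$ refer to $\bar f(t)$. We abbreviate
\[
r_{ij}=|x_i-x_j|,\qquad\Phi_{ij}=\Phi(x_i-x_j),\qquad\nabla\Phi_{ij}=(\nabla\Phi)(x_i-x_j),\qquad\bar a_i=\bar a(t,x_i).
\]
For a kernel $\kk(x,y)$, put
\[
\kk[i]=\frac1N\sum_{j\ne i}\kk(x_i,x_j)-\int\kk(x_i,y)u(y)dy,\qquad
\cU(\kk)=\sum_i\kk[i]-\sum_j\int\kk(y,x_j)u(y)dy+N\iint\kk\,u\otimes u .
\]
A function $W$ on $\R^2$ is identified with the kernel $W(x-y)$. Thus $w_i:=\Phi[i]=V_i-v(x_i)$, and $|a_i-\bar a_i|\le\min(|w_i|,1)$. The Marcinkiewicz-Zygmund inequality gives
\begin{equation}\label{MZ}
\|\kk[i]\|_{n,u}\le C_nN^{-1/2}\|\kk\|_{n,u}\qquad(n\ge2).
\end{equation}

A family of events is \emph{negligible} if their $\bP$-probability is $O(N^{-D})$ for every $D$, uniformly over the times under consideration. For deterministic $\phi>0$ we write
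\[
Y\preceq\phi\quad\text{if}\quad\bE\big[e^{|Y|/\phi};\cB^c\big]\le3\ \text{ for some negligible }\cB\text{ and all large }N .
\]
If $Y_1\preceq\phi_1$ and $Y_2\preceq\phi_2$, then $Y_1+Y_2\preceq\phi_1+\phi_2$ and $|Y_1Y_2|^{1/2}\preceq(\phi_1\phi_2)^{1/2}$. Lemma \ref{lem:conc} in the Appendix provides an absolute constant $C_0$ such that
\begin{equation}\label{LLN}
\|\kk\|_{2,u}\le\phi\ \text{ and }\ \|\kk\|_{n,u}\le C_nN^{1/8}\phi\ \ \forall n\quad\Longrightarrow\quad\cU(\kk)\preceq C_0\phi,\quad\sum_i|\kk[i]|^2\preceq C_0\phi^2 .
\end{equation}
In particular $\sum_iw_i^2\preceq C$ for $t\ge0$. The central estimate of the paper is the following.

\begin{proposition}\label{prop:key}
There is $p\in(1,2]$ such that for all $N$ and $t\ge0$ there is a symmetric function $G\ge0$ on $\R^{2N}$ with
\[
\|G\|_{p,u}\le C,\qquad\|f(t)-G\bar f(t)\|_1\le CN^{-3}.
\]
\end{proposition}

It is proved in the next three subsections.

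\subsection{The particle system and short times}\label{ss:short}

The coefficients of \eqref{PSe} are bounded, and locally Lipschitz away from collisions. Each $X_i-X_j$ is a time-changed planar Brownian motion with clock rate in $[4,8]$, so it does not hit the origin. Hence there is a unique global strong solution.

Let $\omega_n$ be smooth, with $\omega_n(s)=s$ for $s\le n$, $0\le\omega_n'\le1$, and $\omega_n'=0$ for $s\ge n+1$. Replacing $\Phi$ by $\omega_n(\Phi)$ gives smooth coefficients $a_i^{(n)}$, and densities $f^{(n)}(t)$ that are smooth and positive for $t>0$. The two processes agree until some $\Phi_{ij}$ reaches $n$. So $f(t)$ exists, and $f^{(n)}(t)\to f(t)$ in $L^1$.

The coefficient of \eqref{MV} is Lipschitz in $x$. So \eqref{MV} is well posed, and the law of $\hat X_i(t)$ is $P^*_{0,t}u_0=u(t)$, with $(\varepsilon,\lambda)=(0,1)$.

Let $\mathsf p_s$ be the kernel of $e^{s\Delta}$ on $\R^2$. We freeze coefficients over short times, in the spirit of \cite{DF}.

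\begin{lemma}\label{lem:freeze}
Let $\min_{i\ne j}|z_i-z_j|\ge d$. The law at time $s$ of \eqref{PSe} started at $z$ is within $CN\sqrt s/d$ in $L^1$ of $\prod_i\mathsf p_{a_i(z)s}(x_i-z_i)$. Moreover, $\|u(s)-\hat u(s)\|_1\le C\sqrt s$, where $\hat u(s)=\int\mathsf p_{\bar a(0,z)s}(\cdot-z)u_0(z)dz$.
\end{lemma}

\begin{proof}
Consider first $n$ particles with coefficients $b_i(r,x)\in[1,2]$ that are smooth for $r>0$ and $\Lambda$-Lipschitz for the parabolic distance. The Gaussian $\gamma_r=\prod_i\mathsf p_{b_i(0,z)r}(x_i-z_i)$ solves
\[
\partial_r\gamma=\sum_i\Delta_i(b_i\gamma)-\nabla\cdot(\gamma R),\qquad R_i=\gamma^{-1}\nabla_i\big((b_i-b_i(0,z))\gamma\big),
\]
and $\rho^2:=\int_0^s\!\int|R|^2\gamma\le Cn^2\Lambda^2s$. Let $\varphi$ solve the backward equation with smooth terminal value bounded by $1$. Then
\[
\frac d{dr}\int\varphi\gamma=\int\gamma R\cdot\nabla\varphi,\qquad\frac d{dr}\int\varphi^2\gamma\ge\int|\nabla\varphi|^2\gamma-\int|R|^2\gamma .
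\]
So the law at time $s$ is within $\min(2,\rho\sqrt{1+\rho^2})\le Cn\Lambda\sqrt s$ of $\gamma_s$.

For $u$, take $n=1$ and use $|\nabla v|\le C$ and $|\partial_tv|\le Ct^{-1/2}$. For \eqref{PSe}, modify $\Phi$ on $|x|<d/2$ to a smooth non-negative kernel with Lipschitz constant $C/d$. This changes nothing until some particle has moved by $d/4$, which has probability at most $\min(1,CNs/d^2)$.
\end{proof}

\begin{lemma}\label{lem:init}
There are $p_1\in(1,3/2]$ and $C$ with the following property. For each $D$ there is $K$ such that, for large $N$ and $t\le N^{-K}$, some symmetric $G\ge0$ satisfies $\|G\|_{p_1,u}\le C$ and $\|f-G\bar f\|_1\le N^{-D}$.
\end{lemma}

\begin{proof}
Let $\cB$ be the negligible event in $\sum w_i^2\preceq C$ at time $0$, and put
\[
\hat f=\int_{\cB^c}\prod_i\mathsf p_{a_i(z)t}(x_i-z_i)\,u_0^{\otimes N}(z)dz .
\]
Lemma \ref{lem:freeze} with $d=t^{1/4}$ gives $\|f-\hat f\|_1\le CN^2t^{1/4}+\bP(\cB)$ and $\|\bar f-\hat u^{\otimes N}\|_1\le CN\sqrt t$. For $b,b'\in[1,2]$ and $1<p\le3/2$,
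\[
\int\mathsf p_{bt}^p\,\mathsf p_{b't}^{1-p}=\frac{b^{1-p}b'^{\,p}}{pb'+(1-p)b}\le e^{C(p-1)(b-b')^2}.
\]
The function $(x,y)\mapsto x^py^{1-p}$ is convex and homogeneous. Hence, for $p=p_1$ close to $1$,
\[
\int\hat f^{\,p}(\hat u^{\otimes N})^{1-p}\le\bE\big[e^{C(p-1)\sum w_i^2};\cB^c\big]\le3 .
\]
Let $G$ be the symmetrization of $\min(\hat f/\hat u^{\otimes N},N^{D'})$. The truncation costs at most $3N^{-D'(p_1-1)}$ in $L^1$. Replacing $\hat u^{\otimes N}$ by $\bar f$ changes $\int G^{p_1}$ and the $L^1$ error by at most $CN^{2D'+1}\sqrt t$. Choose $D'$ large, and then $K$ large.
\end{proof}

\subsection{The corrected product density}

In this subsection and the next, $\cJ=[N^{-K},N^K]$, where $K$ will be chosen last, and $\preceq$ refers to $t\in\cJ$. The constants $C$ do not depend on $K$. The negligible events, the constants $C_n$ in \eqref{LLN}, and the threshold for $N$ may depend on it.

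Let $\ell=\log a$. Its derivatives are bounded on $[0,\infty)$, and $|\ell'(s)|\le e^{-s}$. Put $\bar b=\ell'(v)$ and $\varrho(s,w)=\ell(s+w)-\ell(s)-\ell'(s)w$. For $W\in\{\Phi,\Phi_M\}$ we have $v(x_i)+W[i]\ge0$, and we define $S_W$ by
\begin{align}
2S_W&=\cU\big(\bar b(x)W(x-y)\big)+\sum_i\varrho(v(x_i),W[i])\label{S1}\\
&=\sum_i\big[\ell(v(x_i)+W[i])-\ell(v(x_i))-W*(\bar bu)(x_i)\big]+N\int\bar bu\,W*u.\label{S2}
\end{align}
Let $\vartheta(t)\in[0,1]$ be smooth, equal to $1$ on $[0,T_0]$ and to $0$ on $[T_0+1,\infty)$. The corrector is
\[
S=S_\Phi-\vartheta S_{\Phi_M}.
\]
With $b_i^W=\ell'(v(x_i)+W[i])$ and $e_i^W=b_i^W-\bar b(x_i)=O(|W[i]|)$, differentiation of \eqref{S2} gives
\begin{equation}\label{gradS}
2\nabla_iS_W=\frac1N\sum_{j\ne i}(b_i^W+b_j^W)\nabla W_{ij}+\big(b_i^W\nabla(v-W*u)-\bar b\nabla v-\nabla W*(\bar bu)\big)(x_i).
\end{equation}
We omit the superscript when $W=\Phi$, so that $b_i=\ell'(V_i)$.

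\begin{lemma}\label{lem:S}
One can fix $T_0$ and $M$, independently of $K$, such that:
\begin{enumerate}
\item[(i)] $S\preceq1/8$, and $\bE|S|\le CN\alpha$ for all $t$;
\item[(ii)] changing one coordinate $x_i$ changes $S$ by at most $C$;
\item[(iii)] $\bE[|\nabla S|^2;|S|>L]\le CN^2\alpha\,\bP(|S|>L-C)$ for all $t$ and $L$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By \eqref{S1} and \eqref{LLN}, $S_W\preceq C(\alpha^{1/2}+N^{-1/8})$, with $C$ independent of $M$. This settles $t\ge T_0$ if $T_0$ is large. For $t\le T_0$, use $|\varrho(s,w)-\varrho(s,w')|\le C|w-w'|(|w|+|w'|)$ and \eqref{K2}. They give $S\preceq C(e^{-cM}+N^{-1/8})$, and we take $M$ large. The bound for $\bE|S|$ is immediate from \eqref{S1}.

(ii) The claim is clear from \eqref{S2} for the bounded kernel $\Phi_M$. For $\Phi$, let $s_j=\Phi_{1j}/N$ and $V_j'=V_j-s_j$. Since $\ell$ is bounded, it suffices to bound $\sum_{j\ge2}|\ell(V_j)-\ell(V'_j)|$. Order the particles so that $r_{12}\le r_{13}\le\cdots$. For $l>j$ we have $r_{jl}\le2r_{1l}$, hence $\Phi_{jl}\ge\Phi_{1l}-C$ by \eqref{K1}. Thus $V'_j\ge\sum_{l>j}s_l-C$, and
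\[
\sum_{j\ge2}|\ell(V_j)-\ell(V_j')|\le e^C\sum_{j\ge2}e^{-\sum_{l>j}s_l}(1-e^{-s_j})\le e^C,
\]
because the last sum telescopes.

(iii) Since $|b_i|,|b_j|\le e^{-\Phi_{ij}/N}$, formula \eqref{gradS} gives
\[
|\nabla_iS|^2\le C\alpha^2+\frac CN\sum_{j\ne i}|\nabla\Phi_{ij}|^2e^{-2\Phi_{ij}/N}.
\]
By \eqref{K1}, $\int|\nabla\Phi|^2e^{-2\Phi/N}dx\le CN$. By (ii), $\bP(|S|>L\mid x_i,x_j)\le\bP(|S|>L-C)$.
\end{proof}

Let $\cD=\partial_t+\sum_i\xi(x_i)\cdot\nabla_i$, and use the same symbol for functions of one or two variables. The error made by the corrected density will be measured by
\[
\cR=\sum_i\Big(|\xi(x_i)|^2w_i^2+\Big|\nabla_i\Big(\log\frac{a_i}{\bar a_i}-S\Big)\Big|^2\Big)+|\cD S| .
\]
Put
\begin{gather*}
\kappa_0=\min(t^{-9/10},t^{-9/8}),\qquad\kappa_1=\kappa_0+\alpha I+N^{-1/10}t^{-1},\\
r_*=e^{-\log^2N},\qquad F(r)=r^{-2}e^{-r/2}\mathbf 1_{r\ge r_*}.
\end{gather*}
By Lemma \ref{lem:score}, $\int_\cJ\kappa_1dt\le C$ for large $N$.

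\begin{lemma}\label{lem:R}
For all $t>0$, $\|\cR\|_{5/4,u}\le CN(t^{-2}+t^{-9/8})$. For $t\in\cJ$,
\[
\cR\le\cR'+N^{-11/5}\sum_{i\ne j}F(r_{ij})\qquad\text{with}\quad\cR'\preceq C\kappa_1 .
\]
\end{lemma}

\begin{proof}
For $t\in\cJ$, Lemma \ref{lem:score} with $\eta=1/(100K)$ gives
\begin{equation}\label{scoreJ}
t^{1/2}\big(\|\xi\|_{n,u}+\|\nabla\log u\|_{n,u}\big)+t\|\hat\xi\|_{n,u}\le C_nN^{1/100}.
\end{equation}
We prove both claims term by term.

\emph{The first term.} It equals $\sum_i|\kk[i]|^2$ with $\kk=\xi(x)\Phi(x-y)$, and $\|\kk\|_{2,u}^2\le C\alpha I$. By \eqref{scoreJ}, we may apply \eqref{LLN} with $\phi^2=C\kappa_1$. The $L^{5/4}$ norm is at most $N\|\xi\|_{5,u}^2\|w_1\|_{5,u}^2\le CNt^{-1}(1+t^{-1})\alpha^{2/5}$.

\emph{The term $\cD S$.} Since $\partial_tu+\nabla\cdot(\xi u)=0$, we have $\cD(\kk[i])=(\cD\kk)[i]$ and $\cD\cU(\kk)=\cU(\cD\kk)$. Put
\[
\Gamma=\nabla W(x-y)\cdot(\xi(x)-\xi(y)),\qquad\Gamma'=\cD v(x)W(x-y).
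\]
From \eqref{S1}, $|\partial_s\varrho|\le Cw^2$ and $|\partial_w\varrho|\le C|w|$, we get
\[
|\cD S_W|\le\big|\cU\big(\ell''(v(x))\Gamma'+\bar b(x)\Gamma\big)\big|+C\Big(\sum_iW[i]^2\Big)^{1/2}\Big(\sum_i\Gamma[i]^2+\Gamma'[i]^2\Big)^{1/2}.
\]
With $r=|x-y|$, we have $|\cD v|\le C\alpha(t^{-1/2}+|\xi|)$ and
\[
|\Gamma|\le Ce^{-r/2}\hat\xi,\qquad|\Gamma|\le Cr^{-1/4}e^{-r/2}\,\hat\xi^{3/4}(|\xi(x)|+|\xi(y)|)^{1/4}.
\]
Use the first bound with $\|e^{-r/2}\|_{8,u}\le C\alpha^{1/8}$ for $t\ge1$, and the second with $\|r^{-1/4}e^{-r/2}\|_{6,u}\le C$ for $t\le1$. Lemma \ref{lem:score} with $\eta=1/40$ then gives $\|\Gamma\|_{4,u}+\|\Gamma'\|_{4,u}\le C\kappa_0$. By \eqref{scoreJ}, the $L^n$ norms of both kernels are at most $C_nN^{1/100}/t$ on $\cJ$. Hence $\cD S_W\preceq C\kappa_1$ by \eqref{LLN}, and $\|\cD S_W\|_{5/4,u}\le CN\kappa_0$. The term $\vartheta'S_{\Phi_M}$ obeys the same bounds, since it has compact support in time.

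\emph{The term $\vartheta\nabla_iS_W$ with $W=\Phi_M$.} Formula \eqref{gradS} can be written as
\[
2\nabla_iS_W=b_i^W(\nabla W)[i]+\big(\bar b(y)\nabla W(x-y)\big)[i]+e_i^W\nabla v(x_i)+\frac1N\sum_{j\ne i}e_j^W\nabla W_{ij}.
\]
This is bounded, and $\sum_i|\nabla_iS_W|^2\preceq C$ by \eqref{LLN}. Also $\vartheta\le C\kappa_0$.

\emph{The singular term.} We have $\nabla_i\log(a_i/\bar a_i)=\frac{b_i}N\sum_{j\ne i}\nabla\Phi_{ij}-(\bar b\nabla v)(x_i)$. Subtracting \eqref{gradS}, we find
\begin{equation}\label{cancel}
2\nabla_i\Big(\log\frac{a_i}{\bar a_i}-S_\Phi\Big)=\frac1N\sum_{j\ne i}(b_i-b_j)\nabla\Phi_{ij}-\int\kk_0(x_i,y)u(y)dy=\kk_0[i]+Q_i,
\end{equation}
where
\[
\kk_0=(\bar b(x)-\bar b(y))\nabla\Phi(x-y),\qquad Q_i=\frac1N\sum_{j\ne i}(e_i-e_j)\nabla\Phi_{ij}.
\]
Here $|\kk_0|\le C\alpha$, so $\sum|\kk_0[i]|^2\preceq C\alpha^2$. The term $\Phi_{ij}$ cancels in $V_i-V_j$, whence $|b_i-b_j|\le\frac CN\sum_{l\ne i,j}|\Phi_{il}-\Phi_{jl}|$. By \eqref{K2},
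\[
\bE\big[|\nabla\Phi_{12}|^{5/2}|\Phi_{13}-\Phi_{23}|^{5/2}\big]\le C\|u\|_2\,\bE\big[|\nabla\Phi_{12}|^{5/2}r_{12}\big]\le C\alpha^{3/2}.
\]
So the square of \eqref{cancel} has $L^{5/4}$ norm at most $C\alpha^{6/5}$. This completes the proof of the first claim.

It remains to estimate $\sum|Q_i|^2$ on $\cJ$. Put $r_0=N^{-1/4}$ if $t\le N^{1/4}$, and $r_0=\infty$ otherwise. Split $Q_i=Q_i'+Q_i''$ according to $r_{ij}>r_0$ or $r_{ij}\le r_0$. By \eqref{MZ} and Markov's inequality, outside a negligible event we have, for all $i$,
\begin{gather*}
\min_{j\ne i}r_{ij}\ge r_*,\qquad w_i^2\le N^{-39/40},\\
\frac1N\sum_{j\ne i}|\nabla\Phi_{ij}|\mathbf 1_{r_{ij}>r_0}\le C\alpha+N^{-1/5},\qquad\frac1N\sum_{j\ne i}e^{-r_{ij}/2}\mathbf 1_{r_{ij}\le r_0}\le CN^{-1/4}.
\end{gather*}
In the last bound the mean is at most $Cr_0$ if $t\le N^{1/4}$, and at most $C\alpha$ otherwise. The $Q_i'$ vanish for $t>N^{1/4}$. For $t\le N^{1/4}$, Schur's test gives
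\[
\sum_i|Q_i'|^2\le C(\alpha^2+N^{-2/5})\sum_iw_i^2\preceq C\kappa_1 .
\]
Finally, by the Cauchy-Schwarz inequality,
\[
\sum_i|Q_i''|^2\le CN^{-39/40}N^{-1/4}\frac1N\sum_{i\ne j}F(r_{ij}).
\]
The total exponent is $-89/40<-11/5$, which proves the second claim.
\end{proof}

\subsection{Proof of Proposition \ref{prop:key}}

Let $H=N^\beta$, where $\beta\ge3$ will be chosen before $K$. Put $L=\log H$ and $\theta=\max(-L,\min(S,L))$, and define
\[
m=\bar fe^{-\theta},\qquad h=f/m,\qquad\hat h=\min(h,H),\qquad\Psi_p(h)=\hat h^p+pH^{p-1}(h-H)_+ .
\]
The function $\Psi_p$ is convex. Lemma \ref{lem:S}(i) gives $\bP(|S|>L-C)\le CH^{-8}$ on $\cJ$. For $t>N^K$ it gives $\bP(|S|>1)\le CN\alpha$. If $K\ge8\beta+1$, it follows that
\begin{equation}\label{expS}
\bE e^{8|\theta|}\le C\qquad(t\ge N^{-K}).
\end{equation}

\emph{Step 1: the differential inequality.} We have $\partial_tm=-\sum_i\nabla_i\cdot(\xi(x_i)m)-m\cD\theta$ and $\partial_tf=\sum_i\Delta_i(a_imh)$. Let $p=p(t)\in(1,2]$ be non-increasing. Using $h\Psi_p'-\Psi_p=(p-1)\hat h^p$ and integrating by parts, we get
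\[
\frac d{dt}\int m\Psi_p=-\sum_i\int m\Psi_p''\big(a_i|\nabla_ih|^2+h\nabla_ih\cdot R_i\big)+(p-1)\int m\hat h^p\cD\theta+\dot p\int m\,\partial_p\Psi_p,
\]
where
\[
R_i=\frac{\nabla_i(a_im)}m+\xi(x_i)=\Big(1-\frac{a_i}{\bar a_i}\Big)\xi(x_i)+a_i\nabla_i\Big(\log\frac{a_i}{\bar a_i}-\theta\Big).
\]
Now $h^2\Psi_p''=p(p-1)h^p\mathbf 1_{h<H}$ and $\partial_p\Psi_p\ge\hat h^p\log\hat h$. By Young's inequality,
\begin{multline}\label{diff}
\frac d{dt}\int m\Psi_p\le-(p-1)\int m|\nabla\hat h^{p/2}|^2+\dot p\int m\hat h^p\log\hat h\\
+C(p-1)\int m\hat h^p\big(\cR+|\nabla S|^2\mathbf 1_{|S|>L}\big).
\end{multline}

To justify the computation, run it and Step 2 with $f^{(n)}$ and $a_i^{(n)}$ in place of $f$ and $a_i$, keeping $m$ unchanged. The function $m$ is positive and continuous, with $\nabla\log m\in L^2(m)$ by Lemmas \ref{lem:score} and \ref{lem:S}(iii). Since $\Psi_p'$ and $\hat h$ are bounded, spatial cut-offs leave no boundary terms. The field $R_i$ changes by $m^{-1}\nabla_i((a_i^{(n)}-a_i)m)$. This tends to zero in $L^2(m\,dx\,dt)$ on compact time intervals, by dominated convergence and
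\[
|\nabla_ia_i^{(n)}|\le\frac CN\sum_{j\ne i}|\nabla\Phi_{ij}|e^{-\Phi_{ij}/N}.
\]
Finally, $\int m\Psi_p(f/m)$ is Lipschitz in $f\in L^1$, so the integrated bound passes to the limit.

\emph{Step 2: integration in time.} Let $t\in\cJ$. Apply Lemma \ref{lem:hardy} in the variable $x_i$ to $\hat h^{p/2}u(x_i)^{1/2}$. By Lemma \ref{lem:S}(ii), the factor $e^{-\theta}$ can be inserted on both sides at the cost of a constant. Since $r_*^2\le1/t$, for large $N$ we obtain
\[
CN^{-11/5}\sum_{i\ne j}\int m\hat h^pF(r_{ij})\le\int m|\nabla\hat h^{p/2}|^2+\int m\hat h^p\Upsilon,
\]
where $\Upsilon=N^{-7/6}\sum_i(|\nabla\log u(x_i)|^2+1/t)$. By \eqref{scoreJ}, $\Upsilon\le N^{-1/10}/t$ outside a negligible event.

Together with Lemma \ref{lem:R}, this gives a negligible event $\cB$, a rate $\kappa=C\kappa_1$ and a function $\Xi\ge0$ with $\bE[e^{2\Xi};\cB^c]\le3$, such that
\[
\frac d{dt}\int m\Psi_p\le(p-1)\kappa\int_{\cB^c}m\hat h^p\,\Xi+\dot p\int m\hat h^p\log\hat h+\mathrm{err}(t).
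\]
Here, because $m\hat h^p\le H^3\bar f$,
\[
\mathrm{err}(t)=CH^3\big(\bE[\cR+\Upsilon;\cB]+\bE[|\nabla S|^2;|S|>L]\big).
\]
The $L^{5/4}$ norms of $\cR$ and $\Upsilon$ are polynomial in $N$ on $\cJ$, and the last expectation is at most $CN^2\alpha H^{-8}$. Hence $\int_\cJ\mathrm{err}\,dt\le1$ for large $N$.

By \eqref{expS}, $\int_{\cB^c}me^\Xi\le C$. The inequality $xy\le x\log x+e^y$ therefore yields
\[
\int_{\cB^c}m\hat h^p\,\Xi\le p\int m\hat h^p\log\hat h+C ,
\]
where we took $y=\Xi\mathbf 1_{\cB^c}$ and used $\int m\le C$. We choose $p(t)$ on $\cJ$ by
\[
\dot p=-p(p-1)\kappa,\qquad p(N^{-K})=p_0,\qquad\text{that is,}\qquad1-\frac1{p(t)}=\Big(1-\frac1{p_0}\Big)e^{-\int_{N^{-K}}^t\kappa}.
\]
The logarithmic terms cancel, and $\int m\Psi_p$ increases by at most $C$ on $\cJ$. Moreover $p(t)\ge p_*>1$, where $p_*$ depends on $p_0$ but not on $\beta$ or $K$.

For $t>N^K$ we keep $p$ constant. By \eqref{diff} and Lemmas \ref{lem:S} and \ref{lem:R}, the derivative is then at most $CH^3N^3t^{-9/8}$. Its integral over $(N^K,\infty)$ is at most $1$ if $K$ is large.

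\emph{Step 3: conclusion.} Fix $p_0\in(1,p_1)$ with $(p_0-1)p_1/(p_1-p_0)\le8$. Then fix $\beta\ge3$ with $\beta(p_*-1)\ge3$. Finally take $K$ large enough for the conditions above and for Lemma \ref{lem:init} with $D=\beta$. That lemma proves the proposition for $t\le N^{-K}$. At $t=N^{-K}$, together with Hölder's inequality and \eqref{expS}, it gives
\[
\int m\Psi_{p_0}(h)\le\bE\big[G^{p_0}e^{(p_0-1)\theta}\big]+2H\|f-G\bar f\|_1\le C .
\]
Hence $\int m\Psi_{p(t)}(h)\le C$ for all $t\ge N^{-K}$. For these times put $G=\hat he^{-\theta}$. Then
\[
\|f-G\bar f\|_1=\int m(h-H)_+\le CH^{1-p_*}\le CN^{-3},\qquad\bE[\hat h^{p_*}e^{-\theta}]\le C .
\]
By Hölder's inequality and \eqref{expS}, $\|G\|_{p,u}\le C$ for a fixed $p>1$ close to $1$. \qed

\subsection{Convergence of trajectories}

\begin{proof}[Proof of Theorem \ref{thm:weak}]
By Proposition \ref{prop:key} and \eqref{MZ},
\[
\int|a_1-\bar a_1|^2f\le C\|w_1\|_{2p',u}^2+CN^{-3}\le C/N .
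\]
For $(\varepsilon,\lambda)=(0,1)$, Doob's inequality and $\|\nabla v\|_\infty\le C\alpha$ give
\[
\E\sup_{t\le T}|X_1-\hat X_1|^2\le\frac{CT}N+C\int_0^T\alpha^2\,\E|X_1-\hat X_1|^2dt .
\]
Since $\alpha^2$ is integrable, Gronwall's inequality and exchangeability conclude the proof.
\end{proof}

\subsection{Propagation of chaos in the strong sense}

Let $G$ and $p$ be as in Proposition \ref{prop:key}, and let $G^{(n)}$ be the Hoeffding kernels of $G$ with respect to $u$. Thus $G^{(n)}$ is centred in each of its $n$ variables, and
\[
\bE[G\mid x_1,\dots,x_k]=\sum_{B\subset\{1,\dots,k\}}G^{(|B|)}(x_B).
\]
Put $\tilde g_n=G^{(n)}u^{\otimes n}$, and
\[
g_1=f_1-u,\qquad g_2=f_2-f_1\otimes u-u\otimes f_1+u\otimes u .
\]
Then $\|g_n-\tilde g_n\|_1\le CN^{-3}$ for $n=1,2$. Lemma \ref{lem:hoeff} gives $\|G^{(n)}\|_{p,u}\le C_nN^{-n/2}$ and, for $k\le N/2$,
\begin{equation}\label{decomp}
f_k-u^{\otimes k}=\sum_{i\le k}g_1(x_i)\prod_{j\ne i}u(x_j)+Y_ku^{\otimes k}+O(kN^{-3}),\qquad\|Y_k\|_{p,u}\le C\frac kN .
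\end{equation}
In this subsection and the next, $O(\cdot)$ refers to the $L^1$ norm. So far we know only that $\|g_1\|_1\le CN^{-1/2}$, and we have to improve this to $C/N$.

By It\^o's formula, $g_1$ and $g_2$ vanish at $t=0$ and solve
\begin{align}
\partial_tg_1&=\Delta(\bar ag_1)+\Delta E_1,\label{g1}\\
\partial_tg_2&=\Delta_x(\bar a(x)g_2)+\Delta_y(\bar a(y)g_2)+\Delta_x\big[E_2(x,y)\big]+\Delta_y\big[E_2(y,x)\big],\label{g2}
\end{align}
where
\[
E_1=\int(a_1-\bar a_1)f\,dx_2\cdots dx_N,\qquad E_2=\int(a_1-\bar a_1)f\,dx_3\cdots dx_N-E_1\otimes u .
\]

\begin{lemma}\label{lem:E}
We have
\[
E_1=a'(v)u\,\Phi*g_1+a'(v)\int\Phi(\cdot-y)\tilde g_2(\cdot,y)dy+Z_1+O(N^{-3/2}),\qquad E_2=Z_2+O(N^{-3/2}),
\]
where $\|\nabla Z_1\|_1+\|\nabla_xZ_2\|_1\le C\nu/N$. With $\phi(x,y)=\Phi(x-y)-v(x)$,
\begin{equation}\label{Z2}
Z_2=a'(v(x))u(x)\Big(\frac1N\phi(x,y)u(y)+\int\Phi(x-z)\tilde g_2(y,z)dz\Big).
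\end{equation}
\end{lemma}

\begin{proof}
Replace $f$ by $G\bar f$, at the cost $O(N^{-3})$, and expand
\[
a_1-\bar a_1=a'(v(x_1))w_1+\tfrac12a''(v(x_1))w_1^2+\text{remainder}.
\]
The remainder is at most $C|w_1|^3$, and it contributes $O(N^{-3/2})$ by \eqref{MZ}. Insert $w_1=\frac1N\sum_{j\ge2}\phi(x_1,x_j)-\frac1Nv(x_1)$ and the Hoeffding expansion of $G$. Since $\phi$ is centred in $y$, a variable $x_j$ that occurs in exactly one factor $\phi$ and is integrated out must belong to $B$. A term containing $G^{(n)}$ is $O(N^{-n/2})$ by Hölder's inequality. Therefore, up to $O(N^{-3/2})$,
\begin{align*}
\int w_1G\bar f\,dx_2\cdots dx_N&=u\,\Phi*g_1+\int\Phi(x-y)\tilde g_2(x,y)dy-\frac1Nuv,\\
\int w_1^2G\bar f\,dx_2\cdots dx_N&=u\Big(\iint\Phi(x-y)\Phi(x-z)\tilde g_2(y,z)dydz+\frac1N(\Phi^2*u-v^2)\Big).
\end{align*}
This gives the formula for $E_1$ and defines $Z_1$.

In $E_2$ the average over $x_2$ is subtracted. So only terms with $2\in B$ or with a factor $\phi(x_1,x_2)/N$ survive. Those coming from $w_1^2$ are all $O(N^{-3/2})$, and those coming from $w_1$ give \eqref{Z2}.

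The gradient bounds follow from $\|\tilde g_2\|_1\le C/N$ and
\[
\sup_{y,z}\int\Big(\big|\nabla_x\big(u(x)\Phi(x-y)\big)\big|+\big|\nabla_x\big(u(x)\Phi(x-y)\Phi(x-z)\big)\big|\Big)dx\le C\nu,
\]
together with $\|\nabla v\|_\infty\le C\alpha$.
\end{proof}

The term containing $\tilde g_2$ in $E_1$ has size $1/N$, but \eqref{P2} alone would lose a logarithm on it. The next lemma supplies the missing regularity. Put $t_*=\min(t,1)$.

\begin{lemma}\label{lem:smooth}
There is a constant $K$ such that, with $\sigma=N^{-K}t$,
\begin{equation}\label{crude}
\|(1-e^{\sigma\Delta})g_n(t)\|_1\le CN^{-3}\qquad(n=1,2).
\end{equation}
For $0<\rho\le t_*/2$ there is $g^\rho$ such that
\[
\|g^\rho\|_1+\sqrt\rho\,\|\nabla_xg^\rho\|_1\le\frac CN,\qquad\|\tilde g_2(t)-g^\rho\|_1\le\frac CN\sqrt{\frac\rho{t_*}}+CN^{-3/2}\log N .
\]
\end{lemma}

\begin{proof}
Let $s=N^{-K/2}t$ and $d=N^{-K/8}\sqrt t$. At time $t-s$ we have $\bP(\min r_{ij}<d)\le CN^{2-K/4}$. By Proposition \ref{prop:key}, this event has probability at most $CN^{-3}$ under $f(t-s)$ if $K$ is large. By the Markov property and Lemma \ref{lem:freeze}, $f_n(t)$ is then within $CN^{-3}$ of a mixture of products of Gaussians $\mathsf p_{bs}$ with $b\in[1,2]$. Such a mixture is changed by at most $C\sigma/s$ under $e^{\sigma\Delta}$. Also $\|(1-e^{\sigma\Delta})u\|_1\le C\sqrt{\sigma/t}$. This proves \eqref{crude}.

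Let $g^\rho=e^{\sigma\Delta}(P^*_{t-\rho,t})^{\otimes2}g_2(t-\rho)$. The first bound follows from \eqref{P1}. For $|\psi|\le1$, test \eqref{g2} with $P_{s,t}^{\otimes2}e^{\sigma\Delta}\psi$, integrate the terms containing $Z_2$ by parts, and apply \eqref{P2} in one variable at a time. This gives
\[
\|e^{\sigma\Delta}g_2(t)-g^\rho\|_1\le C\int_{t-\rho}^t\Big(\frac{\nu(s)}{N\sqrt{t-s}}+\frac{N^{-3/2}}{t-s+\sigma}\Big)ds,
\]
and the second bound follows from \eqref{crude}.
\end{proof}

\begin{proposition}\label{prop:first}
We have $\sup_{t\ge0}\|f_1(t)-u(t)\|_1\le C/N$.
\end{proposition}

\begin{proof}
Fix $T>0$ and $|\psi|\le1$. Let $\sigma=N^{-K}T$, $\varphi_t=P_{t,T}e^{\sigma\Delta}\psi$ and $\tau=T-t+\sigma$. Note that $\int_0^Tdt/\tau\le C\log N$, uniformly in $T$. By \eqref{g1} and \eqref{crude},
\[
\langle g_1(T),\psi\rangle\le CN^{-3}+\int_0^T\langle E_1,\Delta\varphi_t\rangle dt .
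\]
Insert Lemma \ref{lem:E}, and use \eqref{P2}, $\|\nabla(a'(v)u\,\Phi*g_1)\|_1\le C\nu\|g_1\|_1$ and $\int_0^T\nu(T-t)^{-1/2}dt\le C$. We obtain
\begin{equation}\label{duh}
\langle g_1(T),\psi\rangle\le\frac CN+C\int_0^T\frac{\nu(t)}{\sqrt{T-t}}\|g_1(t)\|_1dt+\int_0^T|\mathcal Q(t)|dt,
\end{equation}
where $\mathcal Q=\iint a'(v(x))\Phi(x-y)\Delta\varphi_t(x)\tilde g_2(x,y)\,dxdy$.

Suppose first that $\tau>t_*/4$. Then $\tau\ge c(T_*+T-t)$, and Hölder's inequality gives $|\mathcal Q|\le C\alpha^{1/p'}/(N\tau)$. These times contribute at most $C/N$.

Suppose next that $\delta:=\tau/t_*\le1/4$. Then $t\ge4T/5$ and $\delta\ge N^{-K}$. For $M'\ge1$, write $\Phi=\Phi_{M'}+(\Phi-\Phi_{M'})$. The second part is estimated by Hölder's inequality and \eqref{K2}. In the first part, replace $\tilde g_2$ by $g^\rho$ with $\rho=\sqrt\delta\,t_*$, and integrate by parts in $x$. This gives
\[
|\mathcal Q|\le\frac C{N\tau}\Big(e^{-cM'}+M'\delta^{1/4}+M'N^{-1/2}\log N+\delta^{1/2}e^{CM'}\Big).
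\]
Choose $M'=1+c'|\log\delta|$ with $c'$ small. Then $|\mathcal Q|\le\frac C{N\tau}(\delta^c+N^{-1/2}\log^2N)$, so these times also contribute at most $C/N$. Taking the supremum over $\psi$ in \eqref{duh} and applying Lemma \ref{lem:gr} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:strong} and Corollary \ref{cor}]
By \eqref{decomp} and Proposition \ref{prop:first}, $\|f_k-u^{\otimes k}\|_1\le Ck/N$ for $k\le N/2$. For larger $k$ this bound is trivial. The case $(\varepsilon,\lambda)=(0,1)$ is Theorem \ref{thm:strong}.

For the corollary, take $\lambda=e^{-\Phi^\varepsilon(0)/N}$. Then $\varepsilon^2+1-\lambda\le C\delta_N$ by \eqref{K1}, and \eqref{err} gives the first claim. For the second, the proof of Theorem \ref{thm:weak} acquires the extra term $C\int_0^T\!\int e^2u^{0,1}$, with $e$ as in \eqref{edef}. By \eqref{edef} and \eqref{err}, $\int e^2u^{0,1}\le C\delta_N^2+CA\varepsilon^4$. So the extra term is at most $C(1+T)\delta_N^2$.
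\end{proof}

\subsection{Optimality of the rate}

\begin{proof}[Proof of Theorem \ref{thm:opt}]
Here $(\varepsilon,\lambda)=(0,1)$. We first claim that
\[
\liminf_{N\to\infty}\ N\sup_{[t_1,t_2]}\|g_2\|_1>0 .
\]
Otherwise $Ng_2\to0$ along a subsequence, uniformly on $[t_1,t_2]$. By \eqref{Z2}, $NE_2$ then converges in $L^1$ to $Z(x,y)=a'(v(x))u(x)\phi(x,y)u(y)$. Multiplying \eqref{g2} by $N$ and passing to the limit gives $\Delta_x[Z(x,y)]+\Delta_y[Z(y,x)]=0$. But this distribution is the sum of a locally integrable function and the non-zero singular measure $-2\chi a'(v)u^2\delta(x-y)$. This contradiction proves the claim.

So for large $N$ there is $t\in[t_1,t_2]$ with $\|g_2(t)\|_1\ge c_1/N$, where $c_1>0$ is independent of $N$. Let $\psi$ be obtained by centring $\operatorname{sign}g_2$ in both variables, so that $|\psi|\le4$ and $\langle f_2,\psi\rangle=\|g_2\|_1$. For $2\le k\le N/2$, put $Y=\frac1k\sum_{i\ne j\le k}\psi(x_i,x_j)$. Then
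\[
\langle f_k-u^{\otimes k},Y\rangle=(k-1)\|g_2\|_1\ge\frac{c_1k}{2N}.
\]
We have $|Y|\le4k$, and the terms containing $x_1$ contribute at most $8$ to $Y$. So \eqref{AG} gives $\bE[|Y|^n\mid x_1]\le C_n$. For $Y'=Y\mathbf 1_{|Y|>\Lambda}$, \eqref{decomp} and Proposition \ref{prop:first} now yield
\[
|\langle f_k-u^{\otimes k},Y'\rangle|\le k\|g_1\|_1\sup_{x_1}\bE[|Y'|\mid x_1]+C\frac kN\|Y'\|_{p',u}+\frac{Ck^2}{N^3}\le C\frac kN\Big(\frac1\Lambda+\frac1N\Big).
\]
For a large fixed $\Lambda$ and large $N$, it follows that $\Lambda\|f_k-u^{\otimes k}\|_1\ge c_1k/(4N)$. The range $k>N/2$ follows because the $L^1$ distance is non-decreasing in $k$.
\end{proof}

\section*{Appendix}

We use the Bernstein inequality of Arcones and Gin\'e \cite[Proposition 2.3]{AG}. Let $x_1,\dots,x_N$ be i.i.d., and let $\kk$ be centred in each variable, with $L^2$ norm at most $\varsigma$ and $|\kk|\le B$. Then, with absolute constants,
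\begin{equation}\label{AG}
\mathbb P\Big(\Big|\frac1N\sum_{i\ne j}\kk(x_i,x_j)\Big|>s\Big)\le C\exp\Big(-c\min\Big(\frac s\varsigma,\Big(\frac{s\sqrt N}B\Big)^{2/3}\Big)\Big).
\end{equation}
The next lemma plays the role of the exponential law of large numbers in \cite{JW}.

\begin{lemma}\label{lem:conc}
The implication \eqref{LLN} holds for any probability density $u$. The bounds on the probability of the exceptional event depend only on the constants $C_n$.
\end{lemma}

\begin{proof}
We may assume $\phi=1$. The kernel $\kk\mathbf 1_{|\kk|>N^{1/6}}$ has $L^2$ norm $O(N^{-D})$ for every $D$. By Markov's inequality, it contributes at most $1$ to both quantities outside a negligible event. So we may also assume $|\kk|\le N^{1/6}$.

Let $\bar\kk$ be $\kk$ centred in both variables. The difference between $\cU(\kk)$ and $\frac1N\sum_{i\ne j}\bar\kk(x_i,x_j)$ consists of $\iint\kk\,u\otimes u$ and the empirical means of the two partial averages of $\kk$. By Hoeffding's inequality it is at most $4$ outside a negligible event. By \eqref{AG}, the sum involving $\bar\kk$ has tails $Ce^{-cs}$ for $s\le N^{2/3}$, and larger values are negligible. This proves the first claim.

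Let $\varsigma_i^2=1+\int|\kk(x_i,y)|^2u(y)dy$ and $Z_i=\sqrt N|\kk[i]|/\varsigma_i$. By Hoeffding's inequality, $\sum\varsigma_i^2\le3N$ outside a negligible event. Conditionally on $x_i$, Bernstein's inequality gives $\bP(Z_i>s\mid x_i)\le Ce^{-cs^2}$ for $s\le N^{1/3}$. So we may also discard the event $\max Z_i>N^{1/3}$. On the remaining event, by convexity,
\[
\exp\Big(c'\sum_i|\kk[i]|^2\Big)\le1+\sum_i\frac{\varsigma_i^2}{3N}e^{3c'Z_i^2}\mathbf 1_{Z_i\le N^{1/3}} .
\]
For small $c'$ the right-hand side has bounded expectation, as one sees by conditioning each term on $x_i$.
\end{proof}

\begin{lemma}\label{lem:hardy}
Let $0<r_*\le1/2$ and $F(r)=r^{-2}e^{-r/2}\mathbf 1_{r\ge r_*}$. For $\varphi\in H^1(\R^2)$ and $y\in\R^2$,
\[
\int F(|x-y|)\varphi^2dx\le C\log^2(1/r_*)\int\big(|\nabla\varphi|^2+r_*^2\varphi^2\big)dx .
\]
\end{lemma}

\begin{proof}
Let $\mu(r)$ be the mean of $\varphi^2$ over the circle of radius $r$ around $y$. For some $R\in[1/r_*,2/r_*]$ we have $\mu(R)\le Cr_*^2\|\varphi\|_2^2$. For $r\le R$, integration along rays gives $\mu(r)\le2\mu(R)+C\log(R/r)\|\nabla\varphi\|_2^2$. It remains to note that $\int F\,dx\le C\log(1/r_*)$, and that $F\le r_*^2$ for $r\ge R$.
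\end{proof}

\begin{lemma}\label{lem:hoeff}
Let $1<p\le2$, and let $G$ be a symmetric function of $N$ i.i.d.\ variables, with Hoeffding kernels $G^{(n)}$. With norms taken for the product law, $\|G^{(n)}\|_p\le C_{n,p}N^{-n/2}\|G\|_p$. For $k\le N/2$, the function
\[
Y_k=\E[G\mid x_1,\dots,x_k]-G^{(0)}-\sum_{i\le k}G^{(1)}(x_i)
\]
satisfies $\|Y_k\|_p\le C_p\frac kN\|G\|_p$.
\end{lemma}

\begin{proof}
For every conditional expectation $E$, Ricard and Xu \cite[Theorem 1]{RX} prove that
\[
\|EY\|_p^2+(p-1)\|Y-EY\|_p^2\le\|Y\|_p^2 .
\]
Take $l=\lfloor N/b\rfloor$ disjoint blocks of $b$ variables, integrate out the remaining variables, and apply this inequality to the integration over each block in turn. Let $G^{(n,b)}$ denote the $n$-th Hoeffding kernel when blocks are treated as single variables. By symmetry,
\[
\binom ln(p-1)^n\|G^{(n,b)}\|_p^2\le\|G\|_p^2 .
\]
The case $b=1$ is the first claim. The case $n=2$ gives $\|G^{(2,b)}\|_p\le C_p\frac bN\|G\|_p$.

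Now $Y_1=0$, and for two blocks $B,B'$ of size $b$,
\[
Y_{2b}(x_B,x_{B'})=Y_b(x_B)+Y_b(x_{B'})+G^{(2,b)}(x_B,x_{B'}).
\]
Thus $Y_{2^r}$ is a sum over $0\le s<r$ of sums of $2^{r-s-1}$ independent centred copies of $G^{(2,2^s)}$. For independent centred variables, $\E|\sum Z_i|^p\le2\sum\E|Z_i|^p$ by \cite{vBE}. Therefore
\[
\|Y_{2^r}\|_p\le C_p\sum_{s<r}2^{(r-s)/p}\frac{2^s}N\|G\|_p\le C_p\frac{2^r}N\|G\|_p .
\]
For general $k$, choose $k\le2^r<2k$ and note that $Y_k$ is a conditional expectation of $Y_{2^r}$.
\end{proof}

\end{document}
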